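\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\Ack}{\textsc{Ackermann}}

\begin{document}
\title{The bisimulation problem for equational graphs:\\
one graph of finite out-degree is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that bisimilarity is decidable, and \Ack-complete, between an
\emph{arbitrary} prefix-recognizable graph (in particular, an arbitrary
equational graph) and an equational graph of finite out-degree. The proof
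turns every prefix-recognizable graph whose out-degree is bounded modulo
bisimilarity into a bisimilar first-order grammar. Whether such a bound exists
is shown to be undecidable, and so is weak bisimulation finiteness of pushdown
automata.
\end{abstract}

\section{Introduction}
\subsection{Motivations}
\subsubsection{Infinite graphs}
S\'enizergues \cite{Sen05} proved that bisimilarity of two rooted equational
graphs is decidable when \emph{both} have finite out-degree. Up to
bisimilarity these are the graphs of first-order grammars \cite{Cau95}, and
Jan\v{c}ar gave another proof in that setting \cite{Jan18}. The complexity is
now known. The problem belongs to \Ack\ \cite{JS19} and is \Ack-hard
\cite{Jan14}, even for pushdown automata without $\eps$-moves \cite{ZYLX20}.

A natural larger class is that of the \emph{prefix-recognizable} graphs
\cite{Cau03}, which contains all equational graphs. For this class Jan\v{c}ar
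and Srba \cite{JSr08} proved bisimilarity undecidable, even when the
out-degrees are finite (but unbounded). We study what happens when the
hypothesis of \cite{Sen05} is kept for \emph{one} of the two graphs and dropped
for the other.

\subsubsection{Processes}
In terms of processes, the question is whether a pushdown automaton with
unrestricted silent moves can be compared with a specification whose silent
moves are deterministic. Weak bisimilarity with a \emph{finite} specification
is decidable \cite{KM10}. Fu and Yin \cite{FY14} announced the decidability of
branching bisimilarity for automata whose silent moves never increase the
stack, and for normed automata whose silent moves never decrease it. Against a
specification without silent moves, branching and weak bisimilarity coincide,
so their results overlap with Corollary~\ref{weak} below for these two classes.
We know of no earlier result for unrestricted automata and infinite
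specifications.

\subsubsection{Finiteness}
It is decidable whether an equational graph of finite out-degree is bisimilar
to some finite graph \cite{Jan20}. G\"oller and Parys \cite{GP23} showed that
the corresponding problem for pushdown automata with deterministic silent moves
is 2-\textsc{ExpTime}-complete. They leave open whether it is decidable when
the silent moves are unrestricted.

\subsection{Results}
Call a rooted graph \emph{$b$-branching} if each of its vertices has at most
$b$ outgoing edges, where edges with the same label and bisimilar targets are
counted once. We prove the following statements.

\smallskip\noindent{\bf Theorem \ref{main}.}
{\em Bisimilarity between a rooted prefix-recognizable graph and a rooted
equational graph of finite out-degree is decidable and \Ack-complete.}

\smallskip\noindent{\bf Theorem \ref{structure}.}
{\em Given a rooted prefix-recognizable graph and an integer $b$, one can
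decide in \Ack\ whether the graph is $b$-branching and, if it is, construct a
bisimilar term of a first-order grammar. Hence the graph is bisimilar to an
equational graph of finite out-degree iff it is $b$-branching for some $b$.}

\smallskip\noindent{\bf Theorem \ref{undec}.}
{\em It is undecidable whether a rooted equational graph is bisimilar to a
finite graph, and whether it is bisimilar to an equational graph of finite
out-degree. It is undecidable whether a pushdown automaton is weakly bisimilar
to a finite graph.}

\smallskip
Thus the theorem of \cite{Sen05} holds with no hypothesis on the out-degree of
one of the graphs, and within the same complexity class. The hypothesis cannot
be dropped for both graphs (Remark~\ref{twosided}). The last part of
Theorem~\ref{undec} answers the question of \cite{GP23}.

\subsection{Main tools}
We borrow the following (1--3) and add three constructions (4--6).
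\begin{enumerate}
\item The bound of \cite{Jan18,JS19} on the level at which two non-bisimilar
terms are distinguished. It is used as a black box, so we do not give a new
proof of the theorem of \cite{Sen05}.
\item The \emph{elimination of variables} by triangulation \cite{Sen05,Jan18},
with a lexicographic termination argument as in \cite{JS19}.
\item Pumping based on the fact that few bisimilarity classes lie close to a
given vertex, as in \cite{Jan20,GP23}.
\item A \emph{truncation}, which removes the long silent pushes
(\S\ref{sec:trunc}).
\item \emph{Selectors}, which handle the long silent pops
(\S\ref{sec:tri}--\ref{sec:verif}). A selector is a finite automaton that reads
the stack upwards and retains a bounded set of edges. Its states resemble the
irreducible components of the linear hull of a weighted automaton \cite{BS21}.
\item An encoding of counter machines by \emph{absorption} of an edge into an
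infinite sum (\S\ref{sec:undec}). Absorption of edges also underlies the
Defender's forcing of \cite{JSr08}.
\end{enumerate}

\section{Preliminaries}
\subsection{Graphs}
A graph over a finite alphabet $X$ is a set of vertices with labelled edges
$c\tr{a}c'$, $a\in X$. Vertices of different graphs are compared in the
disjoint union. A relation is a \emph{bisimulation} if, for any two related
vertices, each edge leaving one of them is matched by an equally labelled edge
leaving the other, with related targets. The largest bisimulation is written
$\sim$ or $\sim_\infty$. The relation $\sim_0$ is full, and
$c\sim_{\ell+1}c'$ means that the edges of $c$ and $c'$ match up to
$\sim_\ell$. These are equivalences, and they decrease as $\ell$ grows. Rooted
graphs are bisimilar when their roots are.

We write $\sum_i a_i.c_i$ for a vertex whose edges are exactly the
$\tr{a_i}c_i$, and $c+c'$ for a vertex having the edges of both $c$ and $c'$.
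Both operations respect $\sim_\ell$, and the first turns $\sim_\ell$ into
$\sim_{\ell+1}$.

The \emph{width} of $c$ is the number of pairs $(a,[c']_\sim)$ with
$c\tr{a}c'$. The vertex $c$ is \emph{$b$-branching} if all vertices reachable
from it have width at most $b$. This property is invariant under $\sim$.

\subsection{Pushdown automata}
A pushdown automaton (pda) $\M$ has a finite set $Q$ of states, a finite stack
alphabet $Z$, an initial configuration $c_0\in QZ^*$, and a finite set $\Delta$
of rules $pz\tr{a}qu$ with $a\in X\cup\{\eps\}$ and $u\in Z^*$. Such a rule
gives the moves $pzw\vdash_a quw$. A state $q$ on its own denotes a
configuration with empty stack. The graph $\Gamma(\M)$ has vertex set $QZ^*$,
root $c_0$, and edges
\[ c\tr{a}c' \quad\text{iff}\quad c\vdash_\eps^*\;\vdash_a c' \qquad(a\in X). \]
We use two classical facts. The configurations reachable from a regular set
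form a regular set \cite{Buc64}. Automata for such sets, and shortest
computations between regular sets, are computable and of elementary size.
``Elementary'' always refers to a fixed elementary function.

A \emph{popping system} is a pda all of whose $\eps$-rules have the form
$pz\tr{\eps}q$. We allow it to have infinitely many other rules, called
\emph{visible}. In a popping system we write $\Rightarrow$ for
$\vdash_\eps^*$. If $c\Rightarrow c'$, every edge of $c'$ gives an edge of $c$
with the same label and target.

\subsection{Graphs and pushdown automata}
A graph is \emph{prefix-recognizable} if its edge set is a finite union of sets
$\{uw\tr{a}vw\mid u\in U,\,v\in V,\,w\in W\}$ with $U,V,W$ regular. A rooted
graph of this kind is bisimilar to some $\Gamma(\M)$. The automaton keeps the
vertex on its stack, annotated with the states of automata for the sets $W$. It
silently pops $u$, tests $w$ and pushes $v$, and then emits $a$. The converse
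holds too \cite{Blu01}.

The \emph{equational} graphs are those generated by finite deterministic
systems of hyperedge replacement \cite{Cou90}. They are effectively
prefix-recognizable \cite{Cau03,CK01}. The rooted ones of finite out-degree
are, up to bisimilarity, the graphs of the \emph{normalized} pda, in which
every $\eps$-rule pops and is the only rule with its left-hand side
\cite{Sen05}. For a normalized $\M$, the out-degree of $\Gamma(\M)$ is at most
$|\Delta|$. In complexity statements, graphs are given by pda, normalized in
the case of finite out-degree.

\subsection{First-order grammars}
A \emph{first-order grammar} $\G$ is a finite set of rules
$A(x_1,\dots,x_r)\tr{a}E$, where $A$ is a ranked nonterminal and $E$ is a
finite term whose variables are among $x_1,\dots,x_r$. It defines a graph on
terms, with the edges $A(x_1,\dots,x_r)\Phi\tr{a}E\Phi$ for all substitutions
$\Phi$. Each finite term is bisimilar to the root of an equational graph of
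finite out-degree, and conversely \cite{Cau95,JS19}. We say that $\G$ has
\emph{dimension at most $\mu^{d+1}$} (where $\mu\ge1$) if its arities are at
most $\mu$ and, whenever $x_i$ is reachable from $A(x_1,\dots,x_r)$, it is
reachable in at most $d$ steps.

Let $F_0(x)=x+1$, and let $F_{i+1}(x)$ be the result of applying $F_i$ to $x$
exactly $x+1$ times. The class \Ack\ consists of the problems solvable in time
$F_{p(x)}(p(x))$ on inputs of size $x$, for some primitive recursive $p$
\cite{Sch16}.

\begin{theo}[\cite{Jan18,JS19}]\label{JS}
There is a constant $\gamma$ with the following property. Let $\G$ have
dimension at most $n$, let $E,E'$ be finite terms without variables, and let
$x\ge|\G|+|E|+|E'|$. If $E\sim_\ell E'$ for $\ell=F_{n+\gamma}(x)$, then
$E\sim E'$.
\end{theo}
This combines Theorem~3 and Lemma~8 of \cite{JS19}. The former bounds the
equivalence level of non-bisimilar terms elementarily in $x$ and a number
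$\mathcal{E}$. The analysis giving the latter bounds $\mathcal{E}$ by the value
at $h(|\G|)$ of the Hardy function $h^{\omega^{n+1}}$, for a fixed elementary
$h$. Note that $E\sim_\ell E'$ can be decided in time elementary in $\ell+x$.

\section{Truncation}\label{sec:trunc}
Fix a pda $\M$ and $b\ge1$. In this section $\vdash$ refers to $\M$. Let
$\PP_\infty$ be the popping system with the rules
\[ pz\tr{\eps}q\ \text{ if } pz\vdash_\eps^*q,\qquad
   pz\tr{a}qu\ \text{ if } pz\vdash_\eps^*\;\vdash_a qu . \]
Cutting a computation at the moments where the symbols of its initial stack
first come to the top shows that $\Gamma(\PP_\infty)=\Gamma(\M)$. Let $\PP_L$
be the finite subsystem that keeps all the $\eps$-rules and those visible rules
with $|u|\le L$.

For each $(p,z,a,q)$, the set $R$ of words $u$ such that $pz\tr{a}qu$ is a rule
of $\PP_\infty$ is regular. Fix a complete deterministic automaton for $R$ that
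reads from right to left, and let $\alpha(u')$ be its state after reading $u'$.
For a state $\alpha$, let $Q(\alpha)$ be the set of $r\in Q$ such that
$qv\vdash^*r$ for some word $v$ accepted from $\alpha$. For each
$r\in Q(\alpha)$ fix such a word and such a computation. Let $e$ bound, over
all these choices, the numbers of states, the lengths of the computations, and
the stack heights in them. We can take $e$ elementary in $|\M|$. Put
\[ B=\bigl(2^b(b+1)^{e+1}\bigr)^{|Q|},\qquad L=e+eB. \]

\begin{lem}\label{short}
Let $\Gamma$ be either $\Gamma(\PP_\infty)$ or $\Gamma(\PP_L)$, and let $c$ be
$b$-branching in $\Gamma$. For every edge $c\tr{a}c'$ of $\Gamma(\PP_\infty)$
there is an edge $c\tr{a}c''$ of $\Gamma(\PP_L)$ such that $c'\sim c''$ in
$\Gamma$.
\end{lem}
\begin{proof}
All classes are taken in $\Gamma$. We have $c\Rightarrow pzw$ and $c'=quw$ for
some rule $pz\tr{a}qu$, with associated set $R$. We argue by induction on
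$|u|$, and may assume $|u|>L$.

Let $u'$ be a suffix of $u$ with $|u'|\le eB$, let $r\in Q(\alpha(u'))$, and
let $v$ be the word fixed for $r$. Then $vu'\in R$ and $|vu'|\le L$, so
$c\tr{a}qvu'w$ is an edge of $\Gamma(\PP_L)$. The computation fixed for $r$
leads from $qvu'w$ to $ru'w$ by at most $e$ edges of $\Gamma(\PP_L)$ followed
by $\Rightarrow$. At most $(b+1)^{e+1}$ classes lie within distance $e+1$ of
$c$. If $c_1\Rightarrow c_2$, the class of $c_2$ is determined by a subset of
the pairs (label, class of target) of $c_1$. So the class of $ru'w$ belongs to
a set of size at most $2^b(b+1)^{e+1}$ that depends only on $c$.

There are $eB+1$ such suffixes. Hence two of them, $u_1$ and $u_2$ with
$|u_1|<|u_2|$, have the same state $\alpha$ and satisfy $ru_1w\sim ru_2w$ for
all $r\in Q(\alpha)$. Write $u=v_0u_2$. Then $v_0u_1\in R$, and every $r$ with
$qv_0\vdash^*r$ lies in $Q(\alpha)$. An edge of $q'v'u_iw$ comes either from an
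edge of $q'v'$, or from an edge of some $ru_iw$ with $q'v'\Rightarrow r$.
Therefore the union of $\sim$ and
\[ \{(q'v'u_2w,\;q'v'u_1w)\mid qv_0\vdash^*q'v'\} \]
is a bisimulation of $\Gamma$. Thus $c'\sim qv_0u_1w$, and the induction
hypothesis applies to the edge $c\tr{a}qv_0u_1w$. \qed
\end{proof}

\begin{prop}\label{trunc}
The graph $\Gamma(\M)$ is $b$-branching iff $\Gamma(\PP_L)$ is, and in that
case the two are bisimilar.
\end{prop}
\begin{proof}
Suppose that $c_0$ is $b$-branching in $\Gamma$, one of the two graphs. By
Lemma~\ref{short}, at each vertex that is $b$-branching in $\Gamma$, the two
graphs have the same edges up to bisimilarity in $\Gamma$. So the pairs of
vertices that are $b$-branching and bisimilar in $\Gamma$ form a bisimulation
from $\Gamma(\M)$ to $\Gamma(\PP_L)$. It contains $(c_0,c_0)$. \qed
\end{proof}

\section{Triangular systems}\label{sec:tri}
In \S\ref{sec:tri}--\ref{sec:verif} we fix $b\ge1$ and a finite popping system
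$\PP$, to which $\vdash$ now refers. Let $h\ge1$ bound the lengths of the words
pushed by its rules, and let $\nu=|\PP|+b$.

A configuration $c$ is \emph{live} if $c_0\vdash^*c$. Put
\[ \Lambda(w)=\{qu\mid quw\text{ is live}\}. \]
The live configurations form a regular set, so the number of sets $\Lambda(w)$
is finite, and elementary in $\nu$. If $c_0$ is $b$-branching, every live $c$
has width at most $b$, since $c'\Rightarrow c$ for some $c'$ reachable from
$c_0$ in $\Gamma(\PP)$.

\subsection{Terms and valuations}
Let $Y=\{y_1,\dots,y_m\}$ be a set of $m=b|Q|$ variables. They will name
successors of the configurations $qw$, for a given stack $w$.

A \emph{shape} is a pair $\kappa=(\Lambda,J)$, where $\Lambda$ is one of the
sets $\Lambda(w)$, and $J\subseteq Q\times X\times Y$ contains each state in at
most $b$ triples. It defines a graph $T_\kappa$ on $\Lambda\cup Y$, whose
vertices we call \emph{terms}. Variables have no edges. A term $t\in\Lambda$
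has its edges from $\Gamma(\PP)$, together with an edge $t\tr{a}y$ whenever
$t\Rightarrow r$ and $(r,a,y)\in J$. The \emph{height} of $qu$ is $|u|$, and
that of a variable is $0$. An edge increases the height by at most $h$.

A \emph{valuation} of shape $(\Lambda(w),J)$ is a triple $\pi=(w,J,\sigma)$
with $\sigma:Y\to QZ^*$. It evaluates terms by
\[ (qu)[\pi]=quw,\qquad y[\pi]=\sigma(y). \]
For $\ell\le\infty$, we say that $\pi$ is \emph{$\ell$-correct} if
\[ qw\sim_\ell\sum_{(q,a,y)\in J}a.\sigma(y)
   \qquad\text{for every $q$ such that $qw$ is live.} \]
An $\infty$-correct valuation is called \emph{exact}.

\begin{lem}\label{unfold}
If $\pi$ is $\ell$-correct and of shape $\kappa=(\Lambda,J)$, then for all
$t\in\Lambda$
\[ t[\pi]\sim_\ell\sum_{t\tr{a}t'\text{ in }T_\kappa}a.t'[\pi]. \]
\end{lem}
\begin{proof}
The edges of $tw$ are those of $t$ in $\Gamma(\PP)$, with $w$ appended, and
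those of the configurations $rw$ with $t\Rightarrow r$. These $rw$ are live, so
correctness applies to them. \qed
\end{proof}

\subsection{Generic valuations}
A \emph{triangular system} of shape $\kappa$ is a partial map $\Theta$ from $Y$
to the terms of $T_\kappa$ such that each $\Theta(y_i)$, when defined, is
either in $\Lambda$ or is a variable $y_j$ with $j<i$. The variables outside
its domain are \emph{free}. Its height is the largest height of its values.

A valuation $\pi$ of shape $\kappa$ \emph{$\ell$-satisfies} $\Theta$ if
$y[\pi]\sim_\ell\Theta(y)[\pi]$ for all $y$ in the domain. For $\ell=\infty$ we
just say \emph{satisfies}. A \emph{$K$-extension} of $\Theta$ is a triangular
system obtained by mapping one free variable to a term of height at most $K$.

\begin{defi}
A valuation is \emph{$K$-generic} for $\Theta$ if it is exact, satisfies
$\Theta$, and satisfies no $K$-extension of $\Theta$.
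\end{defi}

\begin{lem}\label{transfer}
Let $\Theta$ have height at most $k$, and let $\pi$ be $(k+\ell h)$-generic for
$\Theta$. Let $\pi'$, of the same shape, be $\ell$-correct and $\ell$-satisfy
$\Theta$. Then, for all terms $t_1,t_2$ of height at most $k$,
\[ t_1[\pi]\sim t_2[\pi]\quad\text{implies}\quad t_1[\pi']\sim_\ell t_2[\pi']. \]
\end{lem}
\begin{proof}
We show by induction on $j\le\ell$ that $t_1[\pi]\sim t_2[\pi]$ implies
$t_1[\pi']\sim_j t_2[\pi']$ for terms of height at most $k+(\ell-j)h$. The case
$j=0$ is trivial, so let $j\ge1$.

If $t_i$ is a variable in the domain of $\Theta$, replace it by $\Theta(t_i)$,
and repeat as long as possible. This preserves the bound on the heights, the
$\sim$-class of $t_i[\pi]$, and the $\sim_\ell$-class of $t_i[\pi']$. If one of
the two terms is now a free variable, the other is the same variable, since
otherwise $\pi$ would satisfy a $(k+\ell h)$-extension of $\Theta$.

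There remains the case $t_1,t_2\in\Lambda$. By Lemma~\ref{unfold} for $\pi$,
each edge $t_1\tr{a}t_1'$ is matched by an edge $t_2\tr{a}t_2'$ with
$t_1'[\pi]\sim t_2'[\pi]$, and symmetrically. The induction hypothesis gives
$t_1'[\pi']\sim_{j-1}t_2'[\pi']$. Lemma~\ref{unfold} for $\pi'$ then gives
$t_1[\pi']\sim_j t_2[\pi']$. \qed
\end{proof}

\subsection{Covers}
A \emph{cover} is a set of pairs $(\kappa,\Theta)$ such that every exact
valuation has the shape, and satisfies the system, of at least one of the
pairs. Fix an increasing elementary function $N$ such that, for $k\ge\nu$,
there are at most $N(k)$ pairs whose system has height at most $k$.

\begin{lem}\label{cover}
Let $K$ be a function and $i$ an integer such that $k\le K(k)\le F_i(k)$ and
$2N(k)\le F_i(k)$ for all $k\ge\nu$. Then there are an integer $k$ with
$\nu\le k\le F_{i+2m+2}(\nu)$ and a cover $\FF$, all of whose systems have
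height at most $k$ and possess a $K(k)$-generic valuation.
\end{lem}
\begin{proof}
Start with $k=\nu$ and the cover made of all pairs $(\kappa,\emptyset)$. As
long as some pair has no $K(k)$-generic valuation, perform the following
\emph{step}: replace this pair by all its $K(k)$-extensions, and then replace
$k$ by $K(k)$. Every exact valuation that satisfied the removed system
satisfies one of the extensions. So we still have a cover, and its heights are
at most the new $k$.

Call \emph{$j$-phase} a sequence of consecutive steps that remove only systems
with fewer than $j$ free variables. We claim that a $j$-phase starting with the
value $k$ is finite and ends with a value at most $F_{i+2j}(k)$. A $0$-phase is
empty. During a $(j+1)$-phase no system with exactly $j$ free variables is
created, so at most $N(k)$ such systems are removed. These steps cut the phase
into at most $N(k)+1$ $j$-phases. Hence it is finite, and its final value is
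bounded by applying $F_{i+2j}$ to $k$ at most $2N(k)+1\le F_{i+2j}(k)+1$ times.
The result is at most
\[ F_{i+2j+1}(F_{i+2j}(k))\le F_{i+2j+2}(k). \]
The whole process is an $(m+1)$-phase. \qed
\end{proof}
The process need not be effective. We shall use only the existence of its
result and the bound on $k$.

\section{Selectors}\label{sec:sel}
\begin{defi}\label{selector}
A \emph{selector} consists of a finite set $S$ of states, an initial state
$s_0$, a map $\delta:S\times Z\to S$, a shape $(\Lambda_s,J_s)$ for each
$s\in S$, whose graph of terms is written $T_s$, and maps $\rho_{s,z}$ from $Y$
to the terms of $T_s$ of height at most $h$, such that
\begin{enumerate}
\item $\Lambda_{s_0}=\Lambda(\eps)$, $J_{s_0}=\emptyset$, and
$\Lambda_{\delta(s,z)}=\{qu\mid quz\in\Lambda_s\}$;
\item if $(q,a,y)\in J_{\delta(s,z)}$, then $qz\tr{a}\rho_{s,z}(y)$ is an edge
of $T_s$.
\end{enumerate}
\end{defi}
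A selector assigns to each stack $w$ a state $s(w)$ and a valuation
$\pi_w=(w,J_{s(w)},\sigma_w)$ of the shape of $s(w)$. We let $s(\eps)=s_0$, we
let $\sigma_\eps$ send every variable to a fixed configuration with empty
stack, and we put
\[ s(zw)=\delta(s(w),z),\qquad \sigma_{zw}(y)=\rho_{s(w),z}(y)[\pi_w]. \]
The selector is \emph{$\ell$-correct} if all the $\pi_w$ are.

For $\rho=\rho_{s,z}$, each term $t$ of $T_{\delta(s,z)}$ has a \emph{pullback}
$t^\rho$ in $T_s$, defined by $(qu)^\rho=quz$ and $y^\rho=\rho(y)$. If
$s=s(w)$, then
\begin{equation}\label{pull}
 t[\pi_{zw}]=t^\rho[\pi_w].
\end{equation}
By condition 2,
\begin{equation}\label{pulledge}
 t_1\tr{a}t_2\text{ in }T_{\delta(s,z)}\quad\text{implies}\quad
 t_1^\rho\tr{a}t_2^\rho\text{ in }T_s.
\end{equation}

The next proposition provides a selector whose level of correctness is as large
as we wish compared with its size.

\begin{prop}\label{exists}
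Assume that $c_0$ is $b$-branching. Let $f:\mathbb{N}\to\mathbb{N}$, and let
$i$ satisfy the hypothesis of Lemma~\ref{cover} for $K(k)=k+h+hf(k)$. Then, for
some $k$ with $\nu\le k\le F_{i+2m+2}(\nu)$, there is an $f(k)$-correct
selector with at most $N(k)$ states.
\end{prop}
\begin{proof}
Take $k$ and $\FF$ from Lemma~\ref{cover}, and put $\ell=f(k)$ and $S=\FF$. A
state $s$ thus comes with a shape and a system $\Theta_s$. Choose a
$K(k)$-generic valuation $\pi^s=(w^s,J_s,\sigma^s)$ for $\Theta_s$. The
valuation $(\eps,\emptyset,\sigma_\eps)$ is exact. Let $s_0$ be a member of the
cover that it satisfies.

\emph{Transitions.} Let $s\in S$ and $z\in Z$. For each $qz\in\Lambda_s$, the
configuration $qzw^s$ has width at most $b$. By Lemma~\ref{unfold} we can
therefore choose at most $b$ edges of $qz$ in $T_s$ such that
\begin{equation}\label{repr}
\text{for each }qz\tr{a}t\text{ there is a chosen }qz\tr{a}t'\text{ with }
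t[\pi^s]\sim t'[\pi^s].
\end{equation}
At most $m$ edges are chosen in all, so we can give them distinct variables. If
$y$ is given to $qz\tr{a}t'$, put $\rho(y)=t'$ and put $(q,a,y)$ into $J'$. For
the unused variables put $\rho(y)=y$. By (\ref{repr}), the valuation
\[ \pi'=(zw^s,\;J',\;y\mapsto\rho(y)[\pi^s]) \]
is exact, so it satisfies some $s'\in\FF$ of its own shape. Set
$\delta(s,z)=s'$ and $\rho_{s,z}=\rho$. This defines a selector.

\emph{Correctness.} We show by induction on $|w|$ that $\pi_w$ is
$\ell$-correct and $\ell$-satisfies $\Theta_{s(w)}$. This holds for $w=\eps$.
Assume it for $w$, put $s=s(w)$, and keep the notation above. By
Lemma~\ref{transfer}, applied with $k+h$ in place of $k$, every equivalence
$t_1[\pi^s]\sim t_2[\pi^s]$ between terms of height at most $k+h$ yields
$t_1[\pi_w]\sim_\ell t_2[\pi_w]$. We use this twice.

First, it applies to the equivalences in (\ref{repr}). With Lemma~\ref{unfold}
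this gives, for live $qzw$,
\[ qzw\;\sim_\ell\sum_{qz\tr{a}t}a.t[\pi_w]
      \;\sim_\ell\sum_{(q,a,y)\in J'}a.\rho(y)[\pi_w]. \]
So $\pi_{zw}$ is $\ell$-correct.

Second, $\pi'$ satisfies $\Theta_{s'}$. This means that
$y^\rho[\pi^s]\sim\Theta_{s'}(y)^\rho[\pi^s]$ for all $y$ in the domain of
$\Theta_{s'}$. These pullbacks have height at most $k+h$, so the same
equivalences hold at $\pi_w$ up to $\sim_\ell$. By (\ref{pull}), $\pi_{zw}$
$\ell$-satisfies $\Theta_{s'}$. \qed
\end{proof}

\section{Verification}\label{sec:verif}
We associate with an arbitrary selector a first-order grammar and a pair of
terms that tests it. For the complexity bound it is essential that the
dimension of the grammar does not depend on the selector.

\subsection{The grammar of a selector}
Choose $d\ge1$, elementary in $\nu$, such that whenever $qu\vdash^*r$ and
$|u|\le h$, there is such a computation of length less than $d$. For a term $t$
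of $T_s$, let $Y_s(t)$ be the set of variables reachable from $t$ in $T_s$,
listed in increasing order. If $t$ has height at most $h$, each of them is
reachable in at most $d$ steps.

The grammar has three kinds of nonterminals.

\emph{Sums.} The symbol $C_{a_1\cdots a_r}$ has the rules
$C_{a_1\cdots a_r}(x_1,\dots,x_r)\tr{a_i}x_i$. It allows us to write finite
sums $\sum a_i.E_i$ as terms. We include only the symbols needed below, and we
write $0$ for the empty sum.

\emph{Symbols $A_{s,t}$.} There is one for each $s\in S$ and each
$t\in\Lambda_s$ of height at most $h$. Its arguments are $Y_s(t)$. Define
substitutions $\Phi_{s,z}$ by
\[ \Phi_{s,z}(y)=\begin{cases}
 t&\text{if $t=\rho_{s,z}(y)$ is a variable,}\\
 A_{s,t}(Y_s(t))&\text{if $t=\rho_{s,z}(y)\in\Lambda_s$.}\end{cases} \]
For a term $t$ of $T_s$ define terms $U^j_s(t)$ of the grammar by
$U^j_s(y)=y$ and
\begin{align*}
 U^0_s(q)&=\sum_{(q,a,y)\in J_s}a.y, &
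 U^0_s(quz)&=U^0_{\delta(s,z)}(qu)\,\Phi_{s,z},\\
 U^{j+1}_s(t)&=\sum_{t\tr{a}t'}a.U^j_s(t')\quad(t\in\Lambda_s).
\end{align*}
The variables of $U^j_s(t)$ belong to $Y_s(t)$. For $j=0$ this follows from
(\ref{pulledge}) by induction on the height, and the general case follows by
induction on $j$. So we may take as rules
\[ A_{s,t}(Y_s(t))\tr{a}U^d_s(t')\qquad
   \text{for all edges }t\tr{a}t'\text{ of }T_s. \]

\emph{Test symbols.} The symbols $P^0_s$ and $P^1_s$ have arguments $Y$. They
use the elements of $Z$, $Y$ and $Q\times Z$ as new labels. For $j\in\{0,1\}$,
$z\in Z$, $y\in Y$ and $qz\in\Lambda_s$, their rules are
\[ P^j_s(Y)\tr{z}P^j_{\delta(s,z)}(Y)\Phi_{s,z},\qquad
   P^j_s(Y)\tr{y}y,\qquad P^j_s(Y)\tr{(q,z)}U^j_s(qz). \]

Every nonterminal reaches each of its arguments in at most $d$ steps. For
$A_{s,t}$ this holds because $U^d_s$ copies the first $d$ levels of $T_s$. The
arities are bounded by $m$ and by the out-degrees, in the graphs $T_\kappa$, of
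the terms of height at most $(d+1)h$. Hence:
\begin{equation}\label{dim}
\parbox{0.85\textwidth}{the grammar has dimension at most $n$, where $n$ is
elementary in $\nu$ and independent of the selector; its size is elementary in
$\nu+|S|$.}
\end{equation}

Define substitutions $\Phi_w$ by $\Phi_\eps(y)=0$ and
$\Phi_{zw}(y)=\Phi_{s(w),z}(y)\Phi_w$. For a live configuration $c=qw$ put
\[ \langle c\rangle=U^0_{s(w)}(q)\Phi_w=\sum_{(q,a,y)\in J_{s(w)}}a.\Phi_w(y). \]
Induction on $|u|$ gives $U^0_{s(w)}(qu)\Phi_w=\langle quw\rangle$ whenever
$quw$ is live.

Let $E^j=P^j_{s_0}(Y)\Phi_\eps$. The selector \emph{passes the test} if
$E^0\sim E^1$. A test symbol has at most one rule for each label. So the
selector passes the test iff
\begin{equation}\label{test}
 \langle qzw\rangle\sim U^1_{s(w)}(qz)\Phi_w\qquad\text{for all live }qzw.
\end{equation}
Likewise, if (\ref{test}) holds with $\sim_\ell$ in place of $\sim$, then
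$E^0\sim_\ell E^1$.

\subsection{Soundness and completeness}
\begin{lem}\label{sound}
If a selector passes the test, then $c\sim\langle c\rangle$ for every live $c$,
and $c_0$ is $b$-branching.
\end{lem}
\begin{proof}
We show by induction on the stack height of a live $c$ that
\begin{equation}\label{fix}
 \langle c\rangle\sim\sum_{c\tr{a}c'}a.\langle c'\rangle.
\end{equation}
If the stack is empty, neither side has an edge. Let $c=qzw$. The term
$U^1_{s(w)}(qz)\Phi_w$ has an $a$-edge to $\langle q'uw\rangle$ for each
visible rule $qz\tr{a}q'u$. Its other edges are those of the terms
$\langle rw\rangle$, for the rules $qz\tr{\eps}r$. The edges of $c$ have the
same description without the brackets. So (\ref{fix}) follows from (\ref{test})
and the induction hypothesis for the $rw$.

By (\ref{fix}), the pairs $(c,E)$ with $c$ live and $E\sim\langle c\rangle$
form a bisimulation. Finally, each $\langle c\rangle$ has at most $b$ edges, so
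each live $c$ has width at most $b$. \qed
\end{proof}

\begin{lem}\label{complete}
If a selector is $\ell$-correct, with $\ell$ finite, then $E^0\sim_\ell E^1$.
\end{lem}
\begin{proof}
We prove by induction on $i\le\ell$ that
\begin{equation}\label{approx}
 U^j_{s(w)}(t)\Phi_w\sim_i t[\pi_w]\qquad
 \text{for all $j$, all $w$ and all terms $t$ of }T_{s(w)}.
\end{equation}
This is trivial for $i=0$. Assume it for some $i<\ell$. By the rules of
$A_{s(w),t}$ and Lemma~\ref{unfold},
\[ A_{s(w),t}(Y_{s(w)}(t))\Phi_w\sim_{i+1}t[\pi_w]. \]
It follows, by induction on $|w|$, that $\Phi_w(y)\sim_{i+1}\sigma_w(y)$ for
all $w$ and $y$. Since $\pi_w$ is $\ell$-correct, we get
$\langle qw\rangle\sim_{i+1}qw$ for every live $qw$. These two facts are
(\ref{approx}) for $i+1$ and $j=0$. The other values of $j$ follow by induction
from Lemma~\ref{unfold}.

Taking $i=\ell$, we see that both sides of (\ref{test}) are
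$\sim_\ell$-equivalent to $qzw$. \qed
\end{proof}

\begin{prop}\label{cert}
There is an elementary function $p$ such that $c_0$ is $b$-branching iff some
selector with at most $F_{p(\nu)}(\nu)$ states passes the test.
\end{prop}
\begin{proof}
One direction is Lemma~\ref{sound}. Suppose that $c_0$ is $b$-branching. By
(\ref{dim}) there is an elementary function $x$ such that, for $k\ge\nu$, the
number $x(k)$ bounds the total size of the grammar, $E^0$ and $E^1$, for every
selector with at most $N(k)$ states. Put $f(k)=F_{n+\gamma}(x(k))$, with
$\gamma$ as in Theorem~\ref{JS}.

The hypothesis of Proposition~\ref{exists} holds with $i=n+\gamma'$, for an
absolute constant $\gamma'$. We obtain $k\le F_{i+2m+2}(\nu)$ and an
$f(k)$-correct selector with at most $N(k)$ states. By Lemma~\ref{complete},
$E^0\sim_{f(k)}E^1$. By Theorem~\ref{JS}, $E^0\sim E^1$. Since $n$ and $m$ are
elementary in $\nu$, the bound on the number of states has the stated form.
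\qed
\end{proof}

\section{Decidability}\label{sec:dec}
\begin{theo}\label{structure}
Given a pda $\M$ and $b\ge1$, one can decide in \Ack\ whether $\Gamma(\M)$ is
$b$-branching. If it is, one can construct in the same time a first-order
grammar, of dimension elementary in $|\M|+b$, and a term bisimilar to the root.
Hence a rooted prefix-recognizable graph is bisimilar to an equational graph of
finite out-degree iff it is $b$-branching for some $b$.
\end{theo}
\begin{proof}
By Proposition~\ref{trunc} we may replace $\M$ by $\PP=\PP_L$. Then $\nu$ is
elementary in $|\M|+b$. Enumerate the selectors within the bound of
Proposition~\ref{cert}, and decide by Theorem~\ref{JS} whether one of them
passes the test. If one does, output its grammar and the term
$\langle c_0\rangle$. This is correct by Lemma~\ref{sound}.

By (\ref{dim}), the running time is bounded by a composition of a fixed number
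of functions $F_j$, applied to $\nu$, with each $j$ elementary in $\nu$. This
is an \Ack\ bound. For the last statement, recall that the graph of a
normalized pda has out-degree at most $|\Delta|$. \qed
\end{proof}

\begin{theo}\label{main}
Bisimilarity between a rooted prefix-recognizable graph and a rooted equational
graph of finite out-degree is decidable and \Ack-complete. More generally,
given two pda $\M_1,\M_2$ and an integer $b$ such that $\Gamma(\M_2)$ is
$b$-branching, one can decide in \Ack\ whether
$\Gamma(\M_1)\sim\Gamma(\M_2)$.
\end{theo}
\begin{proof}
Apply Theorem~\ref{structure} to both automata. If $\Gamma(\M_1)$ is not
$b$-branching, the answer is no. Otherwise, compare the two terms in the
disjoint union of the two grammars, by Theorem~\ref{JS}. The arities and the
distances to arguments in this union are still elementary in the input. So its
dimension is elementary, and the total time is an \Ack\ bound.

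When $\M_2$ is normalized, take for $b$ its number of rules (or $1$ if there
are none). Hardness already holds when both graphs have finite out-degree
\cite{Jan14}. \qed
\end{proof}
For decidability alone, $b$ need not be known. If one of the two graphs is
$b$-branching for some $b$, such a $b$ is found by trying $1,2,\dots$ on both.

Now regard $\eps$ as a silent action. The \emph{saturated} graph of a pda has
an $\eps$-edge for each pair in $\vdash_\eps^*$, and an $a$-edge for each pair
in $\vdash_\eps^*\;\vdash_a\;\vdash_\eps^*$. \emph{Weak bisimilarity}
$\approx$ is bisimilarity of saturated graphs.

\begin{cor}\label{weak}
Weak bisimilarity between an arbitrary pda and a pda in which every $\eps$-rule
is the only rule with its left-hand side is \Ack-complete.
\end{cor}
\begin{proof}
The saturated graph of a pda is bisimilar to $\Gamma(\M')$ for a pda $\M'$,
over an alphabet with one extra letter standing for $\eps$. This automaton
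silently simulates the required moves and then emits their label. In the second
automaton, $\eps$-moves preserve $\approx$. So its saturated graph is
$(|\Delta|+1)$-branching, and Theorem~\ref{main} applies. Hardness holds
already without $\eps$-moves \cite{ZYLX20}. \qed
\end{proof}

\section{Undecidability}\label{sec:undec}
Theorem~\ref{structure} decides whether a given $b$ is a bound. We now show
that the existence of a bound cannot be decided.

\subsection{Absorption}
Consider a two-counter machine, with increments and with decrements guarded by
zero tests. We assume that it has at least one increment instruction, and that
it empties its counters before entering its halting state $q_h$. Whether it
halts from empty counters is undecidable \cite{Min67}.

A \emph{snapshot} $C=(q,n_1,n_2,n_3)$ consists of a state, the two counters and
a clock $n_3$. We write $C\rhd C'$ for a step of the machine, which also adds
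$1$ to the clock. Let $C_0=(q_0,0,0,0)$ be the initial snapshot, and let
$H_k=(q_h,0,0,k)$.

We define a graph with root $g$. Its labels are $a,1,2,3$ and the states of the
machine. The vertex $v_0$ has no edge, and
\begin{align*}
 v_{n+1}&=g+a.v_n,\\
 p_C&=g+q.v_0+1.v_{n_1}+2.v_{n_2}+3.v_{n_3}\qquad\text{for }C=(q,n_1,n_2,n_3),\\
 g&=\sum_{x\in\B}a.x,
\end{align*}
where
\[ \B=\{g,\;p_{C_0}\}\;\cup\;\{p_{C'}+a.p_C\mid C\rhd C'\}\;\cup\;
      \{v_{k+1}+a.p_{H_k}\mid k\ge0\}. \]
Call a vertex \emph{absorbed} if it is bisimilar to a member of $\B$. Adding an
$a$-edge with an absorbed target does not change the class of a vertex that has
all the edges of $g$. A \emph{state edge} is an edge labelled by a state of the
machine.

\begin{lem}\label{absorb}
If the machine halts, then $v_n\sim g$ for all large $n$, and the graph has
finitely many classes. Otherwise no $v_n$ is absorbed, and $g$ has infinite
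width.
\end{lem}
\begin{proof}
Suppose that the machine halts in $H_k$. The vertex $p_{C_0}$ is absorbed. If
$p_C$ is absorbed and $C\rhd C'$, then $p_{C'}\sim p_{C'}+a.p_C$ is absorbed.
So $p_{H_k}$ is absorbed, and therefore so is $v_{k+1}\sim v_{k+1}+a.p_{H_k}$.
Hence $v_{k+2}\sim g$. As $g\in\B$, we get $v_n\sim g$ for all $n\ge k+2$. Thus
the $v_n$ fall into finitely many classes. The same follows for the $p_C$, and
then for the members of $\B$.

For the converse, we first note:
\begin{equation}\label{distinct}
\text{if $v_0,\dots,v_{n-1}$ are not absorbed and $v_n\sim v_{n'}$, then }n=n'.
\end{equation}
Indeed, $v_0$ is the only one of these vertices without edges. For $n\ge1$, the
edge $v_n\tr{a}v_{n-1}$ can only be matched by $v_{n'}\tr{a}v_{n'-1}$, and we
conclude by induction.

Suppose that some $v_N$ is absorbed, with $N$ minimal. Then $N\ge1$. The vertex
$v_N$ has no state edge, and it has the non-absorbed $a$-successor $v_{N-1}$.
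So the member of $\B$ bisimilar to it has the form $v_{k+1}+a.p_{H_k}$. The
edge to $v_{N-1}$ must be matched by the edge to $v_k$, so $k=N-1$ by
(\ref{distinct}). The edge to $p_{H_k}$ cannot be matched by the edge to
$v_{N-1}$, so $p_{H_{N-1}}$ is absorbed.

We claim that a snapshot $C=(q,n_1,n_2,n_3)$ is reachable from $C_0$ whenever
$p_C$ is absorbed and $\max(n_1,n_2)+n_3<N$. We use induction on $n_3$. Since
$p_C$ has a state edge, it is bisimilar either to $p_{C_0}$ or to some
$p_{C'}+a.p_{C''}$ with $C''\rhd C'$. Comparing the edges labelled $q,1,2,3$
and using (\ref{distinct}), we get $C=C_0$ or $C=C'$, respectively. In the
second case $p_{C''}$ is absorbed, because all $a$-successors of $p_C$ are. The
snapshot $C''$ has a smaller clock and still satisfies the inequality. So $C''$
is reachable, and so is $C$. The claim applies to $H_{N-1}$, and therefore the
machine halts.

Thus, if the machine does not halt, no $v_n$ is absorbed, and the $v_n$ are
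pairwise non-bisimilar by (\ref{distinct}). The vertex $v_k$ is the only
non-absorbed $a$-successor of $v_{k+1}+a.p_{H_k}$ that has no state edge. So
these members of $\B$ are pairwise non-bisimilar. \qed
\end{proof}

\subsection{Finite presentations}
The members of $\B$ are the instances of finitely many \emph{patterns} with
parameters $\vec n=(n_1,n_2,n_3)\in\mathbb{N}^3$, in which every index of a
vertex $v$ is $0$, $n_i$ or $n_i+1$. For example, a decrement of the first
counter gives the pattern
\[ p_{(q',n_1,n_2,n_3+1)}+a.p_{(q,n_1+1,n_2,n_3)}. \]
Apart from the summands $g$, a pattern is a finite graph attached to
$v_{n_1},v_{n_2},v_{n_3}$.

\begin{lem}\label{equational}
One can construct a rooted equational graph bisimilar to $g$.
\end{lem}
\begin{proof}
We use a hyperedge $G(x)$, whose purpose is to give $x$ the edges of $g$, and a
hyperedge $D(x,x_1,x_2,x_3)$, in which each $x_i$ is a copy of some $v_{n_i}$.
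Start from a root carrying $G$. Replace $G(x)$ by $D(x,x_1,x_2,x_3)$, where
$x_1,x_2,x_3$ are new vertices without edges. Replace $D(x,x_1,x_2,x_3)$ by the
union of:
\begin{itemize}
\item for each $i$, a new vertex $x_i'$ with the edge $x_i'\tr{a}x_i$, the
hyperedge $G(x_i')$, and a hyperedge $D$ in which $x_i'$ takes the place of
$x_i$;
\item for each pattern, a new copy of its finite graph attached to
$x_1,x_2,x_3$, an $a$-edge from $x$ to its top vertex, and a hyperedge $G$ on
each new vertex that is not a copy of $v_0$.
\end{itemize}
The map sending each vertex to the vertex it copies is a bisimulation. All
vertices are reachable from the root, since the pattern of an increment uses
each of $x_1,x_2,x_3$. \qed
\end{proof}

\begin{lem}\label{weakpda}
One can construct a pda that is weakly bisimilar to a finite graph iff the
machine halts.
\end{lem}
\begin{proof}
We modify the graph as follows. Introduce \emph{generators} $g_{\vec n}$, and
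let $g=g_{(0,0,0)}$. The generator $g_{\vec n}$ has $\eps$-edges to the three
generators obtained by increasing one coordinate by $1$, and an $a$-edge to the
instance at $\vec n$ of each pattern. In the definitions of $v_{n+1}$ and
$p_C$, replace the summand $g$ by $\eps.g$. Add all generators to $\B$. After
saturation, the $a$-successors of $g$ are exactly the members of $\B$.

The proof of Lemma~\ref{absorb} now applies to $\approx$, with two additions.
In its first part, once $v_n\approx g$ for all $n\ge k+2$, the generators also
fall into finitely many classes. Indeed, relating $g_{\vec n}$ to
$g_{\vec n'}$ whenever $\min(n_i,k+2)=\min(n'_i,k+2)$ for all $i$ gives,
together with $\approx$, a weak bisimulation. In its second part, the
additional visible edges created by saturation all lead to members of $\B$. So
they cannot match an edge to a non-absorbed vertex. Moreover a generator, like
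$g$ before, has no state edge and has only absorbed $a$-successors. Hence the
modified graph has finitely many $\approx$-classes iff the machine halts.

It remains to realize this graph by a pda. The stack alphabet is
$\{I_1,I_2,I_3,\bot\}$, and $n_i$ is the number of symbols $I_i$ above the
topmost $\bot$. One control state represents the generators and silently pushes
any $I_i$. An edge to $g$ pushes $\bot$ and enters this state. Each vertex of
the finite graph of a pattern is a control state, and the edges to these
vertices leave the stack unchanged. Finally, $v_{n_i}$ is represented by a
state $r_i$ that behaves as follows:
\begin{itemize}
\item on $I_j$ with $j\ne i$, its only move is to pop silently;
\item on $I_i$, it either pops with label $a$ and stays in $r_i$, or silently
moves to $g$;
\item on $\bot$, it has no move.
\end{itemize}
A silent move without alternative preserves $\approx$. So the generator state
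with stack $\bot$ is weakly bisimilar to $g$. \qed
\end{proof}

\begin{theo}\label{undec}
The following problems are undecidable, and in fact $\Sigma^0_1$-complete.
\begin{enumerate}
\item Is a given rooted equational graph bisimilar to some finite graph?
\item Is it bisimilar to some equational graph of finite out-degree?
\item Is a given pda weakly bisimilar to some finite graph?
\end{enumerate}
\end{theo}
\begin{proof}
Lemmas~\ref{absorb} and~\ref{equational} reduce the halting problem to 1 and
to 2, and Lemma~\ref{weakpda} reduces it to 3. Problem 2 is recursively
enumerable by Theorem~\ref{structure}. For 1 and 3, enumerate the finite graphs
and apply Theorem~\ref{main}, to the saturated graphs in the case of 3. \qed
\end{proof}

\begin{rem}\label{twosided}\rm
By Lemma~\ref{absorb}, the vertices $\sum_n a.v_n$ and $a.g+\sum_n a.v_n$ are
bisimilar iff the machine halts. As in Lemma~\ref{equational}, both are
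bisimilar to roots of equational graphs. So Theorem~\ref{main} fails for two
arbitrary equational graphs. For prefix-recognizable graphs this was shown in
\cite{JSr08}, whose result also shows that ``$b$-branching'' cannot be weakened
to ``of finite out-degree'' in that class.
\end{rem}

\begin{rem}\rm
We leave two questions open. The grammar of Theorem~\ref{structure} may have
Ackermannian size, and we do not know whether a primitive recursive size always
suffices. Nor do we know whether an \emph{equational} graph whose vertices all
have finite width must be $b$-branching for some $b$.
\end{rem}

\begin{thebibliography}{ZYLX20}
\bibitem[BS21]{BS21} J.~Bell and D.~Smertnig. Noncommutative rational P\'olya
series. {\em Selecta Math.} 27, 2021.
\bibitem[Blu01]{Blu01} A.~Blumensath. Prefix-recognisable graphs and monadic
second-order logic. Report AIB-2001-06, RWTH Aachen, 2001.
\bibitem[B\"uc64]{Buc64} J.~R.~B\"uchi. Regular canonical systems. {\em Arch.
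Math. Logik Grundlagenforsch.} 6, 1964.
\bibitem[Cau95]{Cau95} D.~Caucal. Bisimulation of context-free grammars and of
pushdown automata. In {\em Modal Logic and Process Algebra}, CSLI Lecture Notes
53, 1995.
\bibitem[Cau03]{Cau03} D.~Caucal. On infinite transition graphs having a
decidable monadic theory. {\em Theoret. Comput. Sci.} 290, 2003.
\bibitem[CK01]{CK01} D.~Caucal and T.~Knapik. An internal presentation of
regular graphs by prefix-recognizable graphs. {\em Theory Comput. Syst.} 34,
2001.
\bibitem[Cou90]{Cou90} B.~Courcelle. Graph rewriting: an algebraic and logic
approach. In {\em Handbook of Theoretical Computer Science}, vol.~B, 1990.
\bibitem[FY14]{FY14} Y.~Fu and Q.~Yin. Dividing line between decidable PDA's
and undecidable ones. arXiv:1404.7015.
\bibitem[GP23]{GP23} S.~G\"oller and P.~Parys. Weak bisimulation finiteness of
pushdown systems with deterministic $\eps$-transitions is 2-ExpTime-complete.
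In {\em SODA}, 2023. arXiv:2608.10583.
\bibitem[Jan14]{Jan14} P.~Jan\v{c}ar. Equivalences of pushdown systems are
hard. In {\em FoSSaCS}, 2014. See also arXiv:1312.3910.
\bibitem[Jan18]{Jan18} P.~Jan\v{c}ar. Equivalence of pushdown automata via
first-order grammars. arXiv:1812.03518.
\bibitem[Jan20]{Jan20} P.~Jan\v{c}ar. Deciding semantic finiteness of pushdown
processes and first-order grammars w.r.t.\ bisimulation equivalence. {\em J.
Comput. Syst. Sci.}, 2020. arXiv:1305.0516.
\bibitem[JS19]{JS19} P.~Jan\v{c}ar and S.~Schmitz. Bisimulation equivalence of
first-order grammars is ACKERMANN-complete. In {\em LICS}, 2019.
arXiv:1901.07170.
\bibitem[JSr08]{JSr08} P.~Jan\v{c}ar and J.~Srba. Undecidability of
bisimilarity by Defender's forcing. {\em J. ACM} 55(1), 2008.
\bibitem[KM10]{KM10} A.~Ku\v{c}era and R.~Mayr. On the complexity of checking
semantic equivalences between pushdown processes and finite-state processes.
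{\em Inform. and Comput.} 208, 2010.
\bibitem[Min67]{Min67} M.~Minsky. {\em Computation: Finite and Infinite
Machines}. Prentice-Hall, 1967.
\bibitem[Sch16]{Sch16} S.~Schmitz. Complexity hierarchies beyond Elementary.
{\em ACM Trans. Comput. Theory} 8, 2016.
\bibitem[S\'en05]{Sen05} G.~S\'enizergues. The bisimulation problem for
equational graphs of finite out-degree. {\em SIAM J. Comput.} 34, 2005.
arXiv:cs/0008018.
\bibitem[ZYLX20]{ZYLX20} W.~Zhang, Q.~Yin, H.~Long and X.~Xu. Bisimulation
equivalence of pushdown automata is Ackermann-complete. In {\em ICALP}, 2020.
\end{thebibliography}
\end{document}
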